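\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cd}{\vartheta}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\ti}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\prt}{\mathfrak p}
\newcommand{\xt}{X^{(T)}}
\newcommand{\xtn}{X^{(T(n))}}
\newcommand{\xs}{X^{\#}}
\newcommand{\cb}{\mathcal B}
\newcommand{\ck}{\mathcal K}
\newcommand{\cm}{\mathcal M}
\newcommand{\U}{\mathrm U(1)}
\newcommand{\spc}{\mathrm{spin}^c}

\title{A homological criterion for compactness of monopoles\\ over $4$--manifolds with long necks}
\author{Claude}
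\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Seiberg--Witten monopoles over $4$--manifolds with long necks and tubular ends, perturbed on the cross-sections by closed $2$--forms in arbitrary cohomology classes. We prove that local compactness always holds. Convergence to broken monopoles holds unless the cross-sections contain surfaces of positive area whose sum is null-homologous. No rationality or non-degeneracy is assumed. For closed $4$--manifolds the condition is also necessary, if compactness is required for all metrics and perturbation forms and for every selection of necks to be stretched.
\end{abstract}

\section{Introduction}

When a $\spc$ $4$--manifold is stretched along a family of hypersurfaces, one would like monopoles to converge to a monopole over the cut manifold together with broken gradient lines of the Chern--Simons--Dirac functional. Results of this kind go back to Kronheimer--Mrowka \cite{KM1} and Morgan--Szab\'o--Taubes \cite{MST}. Fr\o yshov \cite{F1} observed that such convergence can fail when the functionals are perturbed by non-exact $2$--forms, and asked for topological conditions which guarantee it. His main compactness theorem \cite[Theorem~1.4]{F1}, which also appears in the book \cite{F3}, gives two conditions, (B1) and (B2). The first requires the perturbation classes to extend over the $4$--manifold. This is also the setting of the non-exact theory in \cite[Chapter~VIII]{KM2}. The second permits positive rescalings, but requires the gluing graph to be simply-connected and imposes a recursive condition~(C) on first cohomology. We know of no more general result.

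In this paper both conditions are replaced by a single weaker one, and a converse is proved. Three things make this possible. Local curvature bounds turn out to need no topological hypothesis. The energy on a neck determines, and also controls, a $2$--dimensional homology class of the cross-section. Finally, these classes satisfy a linear relation in the $4$--manifold up to a bounded error.

\subsection{Necks and ends}

Our notation follows \cite{F1}, and (co)homology has real coefficients unless otherwise indicated. Let $Y_1,\dots,Y_m$ be closed, connected Riemannian $\spc$ $3$--manifolds and $0\le r\le m$. Let $X$ be a $\spc$ Riemannian $4$--manifold made up of a compact core $Z$, pairs of tubular ends $\R_+\times(\pm Y_j)$ for $j\le r$, and single ends $\R_+\times Y_j$ for $j>r$. For $T\in[1,\infty)^r$, gluing the paired ends produces a manifold
\[
\xt=Z\cup\bigcup_{j=1}^m I_j\times Y_j,\qquad
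I_j=\begin{cases}[-T_j,T_j],&j\le r,\\ [0,\infty),&j>r.\end{cases}
\]
Write $\xs$ for $\xt$ with all $T_j=1$, and $\iota_j\colon H_2(Y_j)\to H_2(\xs)$ for the map induced by inclusion.

Let $\cd$ be the Chern--Simons--Dirac functional on $Y_j$ perturbed by a smooth closed $2$--form $\eta_j$. Its periods are given by the class $\ti\eta_j=\pi c_1(\mathcal L_{Y_j})-[\eta_j]$:
\begin{equation}\label{period}
\cd(u(S))-\cd(S)=2\pi\int_{Y_j}\ti\eta_j\wedge[u],\qquad u\colon Y_j\to\U.
\end{equation}
In \cite{F1} it is assumed that (O1) each $\ti\eta_j$ is a multiple of a rational class, and that (O2) all critical points are non-degenerate. We assume neither.

The equations over $\xt$ involve a $2$--form $\mu$ on $X$ which equals $\eta_j$ on the ends modelled on $\pm Y_j$, and further parameters $\prt_j$ which may be taken to be zero. Given critical points $\vec\al=(\al_j)_{j>r}$ there is a moduli space $M(\xt;\vec\al)$ of monopoles with these limits. The \emph{energy} $E_j(S)$ of a monopole $S$ is the drop of $\cd$ along $I_j\times Y_j$. As in \cite{F1}, non-zero parameters $\prt_j$ are subject to an \emph{admissibility} condition, which says roughly that $\cd$ still decreases. The definitions are in Section~\ref{sec:moduli}.

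\begin{thm}\label{thm:local}
For every $k\ge0$ there is a constant $C_k$, independent of $T$ and $\vec\al$, such that all monopoles $(A,\Phi)$ over $\xt$ satisfy the pointwise bound
\[|\nabla^k\hat F_A|+|\nabla_A^k\Phi|\le C_k.\]
Moreover, there is a $\delta>0$ such that if $\|\prt_j\|_{C^1}\le\delta$ for each $j$, then the set of all monopoles, for all $T$ and $\vec\al$, is admissible.
\end{thm}

In \cite{F1} such bounds over the necks require either (B1) and a lower bound on $\sum\cd(\al_j)$, or else a simply-connected graph satisfying (C).

\subsection{Compactness and neck-stretching}

By a \emph{positive relation} we mean a tuple of classes $\xi_j\in H_2(Y_j)$, $1\le j\le m$, such that
\[
\sum_j\iota_j\xi_j=0,\qquad\text{and for each $j$ either $\xi_j=0$ or $\la\ti\eta_j,\xi_j\ra>0$.}
\]
Let $W$ be the set of indices $j$ for which some positive relation has $\xi_j\ne0$. A sum of positive relations is again one, so there is a positive relation whose support is exactly $W$. Our condition is:
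\begin{enumerate}
\item[(D)] The only positive relation is zero; that is, $W=\emptyset$.
\end{enumerate}
This is reminiscent of weak admissibility for Heegaard diagrams \cite{OS}.

Call a sequence $\vec\al_n$ \emph{bounded} if, after applying suitable gauge transformations $\xs\to\U$, it is precompact modulo null-homotopic gauge transformations of the $Y_j$. This is automatic if $\vec\al_n$ is constant or $\xs$ is closed.

\begin{thm}\label{thm:main}
Let $\omega_n\in M(\xtn;\vec\al_n)$ be an admissible sequence with $\vec\al_n$ bounded.
\begin{enumerate}
\item[\rm(i)] $\sup_nE_j(\omega_n)<\infty$ for every $j\notin W$.
\item[\rm(ii)] If {\rm(D)} holds and $T_j(n)\to\infty$ for each $j\le r$, then a subsequence of $\omega_n$ chain-converges to a monopole over $X$ together with a finite broken gradient line over each $\R\times Y_j$. Along this subsequence there are $u_n\colon\xtn\to\U$ such that $u_n(\vec\al_n)$ converges to the tuple $\vec\gamma$ of terminal points of the broken lines over the ends. If {\rm(O2)} holds then $u_n(\vec\al_n)=\vec\gamma$ for large $n$.
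\end{enumerate}
\end{thm}

The conclusion of (ii) forces $\vec\al_n$ to be bounded along the subsequence, so that hypothesis cannot be avoided. To compare with \cite{F1}, consider the following condition on constants $\lambda_1,\dots,\lambda_m>0$:
\begin{enumerate}
\item[(B)] Some class $z\in H^2(\xs)$ restricts to $\lambda_j\ti\eta_j$ on $Y_j$ for every $j$.
\end{enumerate}
Condition (B1) of \cite{F1} is the case where all $\lambda_j=1$. Condition (B2) is (B) together with the hypotheses on the graph mentioned above. Pairing $z$ with a positive relation shows that (B) implies (D).

\begin{thm}\label{thm:B}
Suppose {\rm(B)} holds. If $\omega_n\in M(\xtn;\vec\al_n)$ is an admissible sequence with $T_j(n)\to\infty$ for each $j\le r$ and
$\inf_n\sum_{j>r}\lambda_j\cd(\al_{n,j})>-\infty$,
then the conclusions of Theorem~\ref{thm:main}\,{\rm(ii)} hold.
\end{thm}

Thus Condition~(C), the simple connectivity of the graph, (O1) and (O2) can all be removed from the compactness theorem of \cite{F1}. Condition~(B) is exactly the cohomological hypothesis of the gluing theorem \cite[Theorem~2.1]{F2}. It is remarked after that theorem that (B1) or (B2) might still be needed for the accompanying compactness result. Theorem~\ref{thm:B} shows that they are not.

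Each weakening is strict. If $\xs=S^1\times Y$ has two parallel necks with $\ti\eta_2=2\ti\eta_1\neq0$, then (B) holds but neither (B1) nor (B2) does. Next let $\xs=(S^2\times S^2)\#(S^2\times S^2)$, and let $a_1,a_2$ be the classes of spheres $S^2\times\{\mathrm{pt}\}$ in the two summands. Let $Y_1$ bound a neighbourhood of the first sphere. Let $Y_2$, disjoint from $Y_1$, bound a neighbourhood of the union of a parallel copy of the first sphere, the second sphere, and an arc joining them. Then $H_2(Y_1)=\R a_1$ and $H_2(Y_2)=\R a_1\oplus\R a_2$. If $\ti\eta_1(a_1)=\ti\eta_2(a_2)=1$ and $\ti\eta_2(a_1)=0$, then (D) holds, while (B) fails for every choice of $\lambda_j$.

\subsection{The converse}

Now fix only the smooth $\spc$ manifold $X$, the pairing of its ends, and the classes $\ti\eta_j$. The next theorem shows that the set $W$ in Theorem~\ref{thm:main}\,(i) cannot be made smaller.

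\begin{thm}\label{thm:converse}
Suppose $\ti\eta_j=0$ for $j>r$. For $s\ge0$ and $j\le r$ set $T_j(s)=1+s$ if $j\in W$ or $\ti\eta_j=0$, and $T_j(s)=1$ otherwise. Then one can choose a metric on $X$, forms $\eta_j,\mu$ realizing the given classes, and $\vec\al$, so that with all $\prt_j=0$ there are monopoles $\omega_s\in M(X^{(T(s))};\vec\al)$ satisfying
\[E_j(\omega_s)=c_jT_j(s),\qquad j\in W,\quad s\ge0,\]
for constants $c_j>0$. One can arrange that {\rm(O2)} holds on each $Y_j$ with $\ti\eta_j\ne0$ or $b_1(Y_j)=0$.
\end{thm}

By Theorem~\ref{thm:local}, the energy on a neck can never grow faster than this.

\begin{cor}\label{cor:iff}
If $\xs$ is closed then the following are equivalent:
\begin{enumerate}
\item[\rm(i)] Condition {\rm(D)} holds.
\item[\rm(ii)] For all metrics and forms $\eta_j,\mu$ realizing the given classes, with $\prt_j=0$, and for every subset of the necks, each sequence of monopoles obtained by stretching these necks to infinity has a chain-convergent subsequence.
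\end{enumerate}
\end{cor}

In (ii) the remaining necks are held fixed and counted as part of the core. In particular, for a single neck in a closed manifold, compactness holds for all metrics and forms precisely when $\ti\eta_1$ extends over $\xs$.

The converse leaves two cases open. It does not treat ends with $\ti\eta_j\neq0$. And if $W\ne\emptyset$ while some neck $j\notin W$ has $\ti\eta_j\neq0$, we do not know whether compactness can be made to fail with \emph{all} necks stretched at once.

\subsection{Outline}

Section~\ref{sec:moduli} fixes definitions and states the results of \cite{F1} that we use. Section~\ref{sec:local} proves Theorem~\ref{thm:local} by a weighted integration by parts, which takes the place of both approaches to local compactness in \cite{F1}. Section~\ref{sec:length} bounds the length of a trajectory by its energy. Here we use the \L ojasiewicz--Simon inequality, following the method of Simon \cite{Si} as applied to gauge theory by Morgan--Mrowka--Ruberman \cite{MMR}; see also \cite{Ni} for monopoles. Theorems~\ref{thm:main} and \ref{thm:B} are proved in Section~\ref{sec:global}, and Theorem~\ref{thm:converse} and its corollary in Section~\ref{sec:converse}.

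\section{Moduli spaces}\label{sec:moduli}

\subsection{The equations}

For a spin connection $A$ let $\hat F_A$ be half the curvature of the induced connection in the determinant line bundle, so that $i\hat F_A$ represents $\pi c_1$. Gauge transformations act by $u(A,\Phi)=(A-u^{-1}du,u\Phi)$. The equations for $S=(A,\Phi)$ are
\begin{equation}\label{sw}
\Big(\hat F_A+i\mu+i\mathfrak q\sum_jh_{S,\prt_j}\Big)^+=Q(\Phi),\qquad D_A\Phi=0.
\end{equation}
Here $\mathfrak q$ is a cut-off function and $h_{S,\prt_j}$ is the $2$--form of \cite[Subsection~3.3]{F1}. We need only these properties of it:
\begin{itemize}
\item It is gauge invariant and depends continuously on $S$. Its value at time $t$ depends only on the restriction of $S$ to $(t-\frac12,t+\frac12)\times Y_j$.
\item $\|h_{S,\prt_j}\|_{C^k}\le\gamma_k\|\prt_j\|_{C^k}$, with $\gamma_k$ independent of $S$ and $\prt_j$.
\item It vanishes at time $t$ if this restriction is sufficiently close to the translation invariant solution given by a critical point.
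\end{itemize}
By moving the origins of the ends outwards, we arrange that each component of $\partial Z$ has a product collar of width $2$ in $Z$ on which, as on the adjacent cylinder, $\mathfrak q=1$ and $\mu=\eta_j$.

Write $S_t$ or $S(t)$ for the restriction of $S$ to $\{t\}\times Y_j$. In temporal gauge, at any time when the perturbation term vanishes, \eqref{sw} reads $\partial_tS_t=-\nabla\cd_{S_t}$.

Let $\cb_j$ be the space of smooth configurations over $Y_j$ modulo all gauge transformations, and $\ti\cb_j$ the quotient by the null-homotopic ones. Convergence in these spaces means $C^\infty$ convergence of suitable representatives. A \emph{monopole} over $\xt$, $X$ or $\R\times Y_j$ is a smooth solution whose slices converge in $\ti\cb_j$ to a critical point along each end. The space $M(\xt;\vec\al)$ consists of the monopoles with limits $\al_j\in\ti\cb_j$, modulo gauge transformations that are null-homotopic on the ends. Under (O2) this is the moduli space of \cite{F1}, by the exponential decay results of \cite[Section~6]{F1}. With the convention $S_\infty=\al_j$, we have $E_j(S)=\cd(S_a)-\cd(S_b)$, where $a<b$ are the endpoints of $I_j$.

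\begin{defn}
A configuration $S$ over $[-1,1]\times Y_j$ is \emph{regular} if either $\partial_t|_0\cd(S_t)<0$, or $S$ is gauge equivalent over $(-\frac12,\frac12)\times Y_j$ to the translation invariant solution given by a critical point.

A set $\cm$ of monopoles over the manifolds $\xt$ is \emph{admissible} if every $C^\infty$ limit, up to gauge and translation, of restrictions of members of $\cm$ to bands $[t-1,t+1]\times Y_j$ with $t\in I_j$ is regular.
\end{defn}

This is a slightly weakened form of the requirement in \cite[Definition~7.3]{F1}, imposed only on the set $\cm$. It implies that $\cd(S_t)$ is non-increasing on $I_j$ for $S\in\cm$.

\subsection{Three preliminary results}

As in \cite{F1}, c-convergence means $C^\infty$ convergence over compact subsets. The proofs of the following facts use neither (O1) nor (O2).
\begin{enumerate}
\item[(F1)] \cite[Proposition~3.1]{F1}. The spinor of a monopole is bounded pointwise in terms of the scalar curvature, $\|\mu\|_\infty$ and $\gamma_0\|\prt_j\|_\infty$. (This is the maximum principle, applied to the monopole and to its limits.)
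\item[(F2)] \cite[Lemma~4.1]{F1}. Let $(A_n,\Phi_n)$ solve $(\hat F_{A_n}+i\mu_n)^+=Q(\Phi_n)$, $D_{A_n}\Phi_n=0$ over open sets exhausting a fixed $4$--manifold. Suppose $\|\Phi_n\|_\infty$, $\|\hat F_{A_n}\|_2$ and all $C^k$ norms of $\mu_n$ are bounded over each compact set. Then a subsequence c-converges after gauge transformations.
\item[(F3)] \cite[Proposition~4.3]{F1}. For each $C$ there is a $\delta>0$ such that, if $\|\prt_j\|_{C^1}\le\delta$, every solution over $(-1,1)\times Y_j$ with $\|\Phi\|_\infty\le C$ and $\|\nabla\cd_S\|_2\le C$ is regular. Here $S$ is understood to be defined for $|t|<\frac32$, so that the equations make sense.
\end{enumerate}

\section{Local compactness}\label{sec:local}

\subsection{A weighted estimate}

Choose $\sigma>0$ so that no non-zero eigenvalue of $*d$ on $\Omega^1(Y_j)$ has absolute value less than $2\sigma$, for any $j$. Expanding the coexact part of a real $1$--form $b$ in eigenforms gives
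\begin{equation}\label{cs}
\Big|\int_{Y_j}b\wedge db\Big|\le\frac1{2\sigma}\int_{Y_j}|db|^2.
\end{equation}

Collapse $Z$, and each slice $\{t\}\times Y_j$, to a point. This maps $\xt$ onto a metric graph $\Gamma$ with one vertex, $r$ loops and $m-r$ half-lines. For $x\in\Gamma$ let $f_x$ be the pull-back to $\xt$ of the function $\exp(-\sigma\operatorname{dist}(x,\cdot))$. For all $x$ and $T$,
\begin{equation}\label{mass}
\int_{\xt}f_x\le\operatorname{Vol}(Z)+\frac2\sigma\sum_j\operatorname{Vol}(Y_j).
\end{equation}

The following is an exponentially weighted energy estimate of the usual Agmon type. The point is that the error term involves only $da$, so harmonic $1$--forms on the $Y_j$ play no role.

\begin{lemma}\label{weighted}
If $a$ is a smooth real $1$--form on $\xt$ with $da$ bounded, then
\[\int f_x|da|^2\le4\int f_x|d^+a|^2.\]
\end{lemma}

\begin{proof}
For $\eps>0$ set $g=\max(f_x-\eps,0)$. This is a compactly supported Lipschitz function, constant on $Z$. On the cylinders it depends only on $t$ and satisfies $|g'|\le\sigma f_x$. Let $a_t$ be the pull-back of $a$ to a slice. By Stokes' theorem,
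\[
\int g\,da\wedge da=-\int dg\wedge a\wedge da
=-\sum_j\int_{I_j}g'(t)\Big(\int_{Y_j}a_t\wedge da_t\Big)dt.
\]
By \eqref{cs} the absolute value is at most $\frac12\int f_x|da|^2$, which is finite. Letting $\eps\to0$ gives the same bound for $\int f_x\,da\wedge da$. Therefore
\[
\int f_x|da|^2=2\int f_x|d^+a|^2-\int f_x\,da\wedge da
\le2\int f_x|d^+a|^2+\frac12\int f_x|da|^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Fix spin connections $B_j$ over $Y_j$, and a spin connection $A_o$ over $X$ which is the pull-back of $B_j$ on the ends modelled on $\pm Y_j$. It induces a connection over each $\xt$. Given a monopole, write $A=A_o+ia$.

By (F1) and \eqref{sw}, $\|d^+a\|_\infty$ is bounded independently of $T$ and the monopole. Along an end, the tangential part of $da$ converges, and together with $d^+a$ it determines $da$. Hence $da$ is bounded and Lemma~\ref{weighted} applies. Varying $x$ and using \eqref{mass}, we obtain a uniform $L^2$ bound on $\hat F_A$ over the $1$--neighbourhood of $Z$ and over all bands $(t-2,t+2)\times Y_j$, $t\in I_j$.

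Now apply (F2), absorbing the terms $h_{S,\prt_j}$ into $\mu_n$. Over each of these open sets, any sequence of monopoles has a subsequence which c-converges after gauge transformations. This gives the constants $C_k$.

Suppose $\|\prt_j\|_{C^1}\le1$ for each $j$. Then the bounds on $\|\Phi\|_\infty$ and on the local $L^2$ norms of $\hat F_A$ are independent of the $\prt_j$. The Weitzenb\"ock formula, integrated against a cut-off function, bounds the local $L^2$ norms of $\nabla_A\Phi$ in the same way. Thus $\|\nabla\cd_S\|_2$ is bounded over bands of length $2$, independently of the $\prt_j$. These bounds pass to limits over $(-2,2)\times Y_j$, so (F3) provides $\delta$.\qed

\medskip
The same argument shows that, after passing to a subsequence and applying gauge transformations, monopoles c-converge over $X$ when all $T_j(n)\to\infty$. Likewise their translates by $t_n$ c-converge over $\R\times Y_j$ when the distance from $t_n$ to $\partial I_j$ tends to infinity. We refer to all these statements as \emph{local compactness}.

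\section{Length and energy}\label{sec:length}

Fix an admissible set $\cm$ and an index $j$, which we omit from the notation in this section. Constants may depend on $\cm$ but not on its individual members.

\subsection{The space of slices}

Let $\ck\subset\cb$ be the closure of the set of slices $[S_t]$, where $S\in\cm$ and $t\in I$. By local compactness $\ck$ is compact. Let $\ti\ck$ be its preimage in $\ti\cb$. On $\ti\cb$ we use the $L^2$ metric
\[d([S],[S'])=\inf\{\|u(S)-S'\|_2: u\text{ null-homotopic}\}.\]
Define $\varpi\colon\ti\cb\to H_2(Y)$ by
\[
\la[\beta],\varpi[B_j+ib,\Psi]\ra=\int_Y\beta\wedge b
\qquad\text{for harmonic $2$--forms $\beta$.}
\]
This map is Lipschitz with respect to $d$. A gauge transformation $u$ changes $\varpi$ by $-2\pi$ times the Poincar\'e dual of $[u]$. This has two consequences.

First, by \eqref{period} the function $\cd+\la\ti\eta,\varpi\ra$ descends to $\cb$. Hence
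\begin{equation}\label{cdpi}
|\cd+\la\ti\eta,\varpi\ra|\le C\quad\text{on }\ti\ck.
\end{equation}
Second, any sequence in $\ti\ck$ on which $\varpi$ is bounded has a subsequence converging in $\ti\cb$. Indeed, the gauge transformations which make it converge lie in finitely many homotopy classes. It follows that $(\ti\ck,d)$ is complete, and that $d$--convergence in $\ti\ck$ is the same as $C^\infty$ convergence.

\begin{lemma}\label{loj}
There are $\rho,C>0$ and $\theta\in[\frac12,1)$ such that
\[|\cd(x)-\cd(\al)|^\theta\le C\|\nabla\cd_x\|_2\]
whenever $x,\al\in\ti\ck$, $\al$ is critical, and $d(x,\al)\le\rho$.
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem~2]{FM}. Let $E\subset E'$ be a continuous dense embedding of real Hilbert spaces. Let $f$ be a $C^2$ function near $0\in E$ whose gradient, for the inner product of $E'$, is an analytic map $g$ into $E'$. If $g(0)=0$ and $Dg(0)\colon E\to E'$ is Fredholm of index $0$, then $|f(y)-f(0)|^\theta\le C\|g(y)\|_{E'}$ near $0$, for some $C$ and some $\theta\in[\frac12,1)$.

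Let $\al_0$ be a critical point, $\mathcal I$ the linearized gauge action at $\al_0$, and $H$ the Hessian of $\cd$ there. Take $E,E'$ to be the kernels of $\mathcal I^*$ in $L^2_1$ and $L^2$, and $f(y)=\cd(\al_0+y)$. Then $g(y)$ is the orthogonal projection of $\nabla\cd_{\al_0+y}$ to $E'$, which is a continuous polynomial map of degree $2$. The operator $Dg(0)=H|_E$ is a direct summand of the self-adjoint elliptic operator
$\left(\begin{smallmatrix}0&\mathcal I^*\\ \mathcal I&H\end{smallmatrix}\right)$,
so it is Fredholm of index $0$.

By the local slice theorem, each $x\in\ti\ck$ near $\al_0$ has a representative $\al_0+y$ with $y$ small in $E$. Hence the asserted inequality holds with $\al=\al_0$ on some ball $\{d(x,\al_0)\le2\rho_0\}$ in $\ti\ck$, where we may assume $|\cd-\cd(\al_0)|\le1$. In particular, all critical points in this ball have the same value of $\cd$.

Modulo the action of $H^1(Y;\Z)$, finitely many of the balls of half the radius cover the critical points in $\ti\ck$. Take the smallest $\rho_0$ and the largest $\theta$ and $C$.
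\end{proof}

\subsection{The length estimate}

Put $S\in\cm$ in temporal gauge over $I\times Y$, and set
\[e(t)=-\partial_t\cd(S_t)\ge0,\qquad v(t)=\|\partial_tS_t\|_2.\]
By local compactness, $v$, $e$ and $|e'|$ are uniformly bounded.

\begin{lemma}\label{slow}
There is an $\eps>0$ such that, if $S\in\cm$ and $e(t)\le\eps$, then $e(t)=v(t)^2=\|\nabla\cd_{S_t}\|_2^2$ and $[S_t]$ lies within distance $\rho/3$ of a critical point in $\ti\ck$.
\end{lemma}

\begin{proof}
Suppose $S_n\in\cm$ and $e_n(t_n)\to0$. After passing to a subsequence, the bands centred at $t_n$ converge up to gauge. The limit is regular and has $e(0)=0$, so for $|t|<\frac12$ it is given by a critical point. For large $n$ the slice at $t_n$ is then close to a critical point, and the perturbation term vanishes at $t_n$.
\end{proof}

Since $v$ is bounded, it follows that $v^2\le Ce$ at all times.

Call an interval \emph{slow} if $e\le\eps$ on it. For each $t$ in a slow interval choose a critical point $\al_t$ as in Lemma~\ref{slow}. If $t'$ is near $t$ then $d(\al_t,\al_{t'})\le\rho$, so $\cd(\al_t)=\cd(\al_{t'})$ by Lemma~\ref{loj}. Thus $\cd(\al_t)$ is a constant $c$, and throughout the interval
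\begin{equation}\label{slowineq}
|\cd(S_t)-c|^\theta\le Ce(t)^{1/2}.
\end{equation}

\begin{prop}\label{length}
If $S\in\cm$, $[a,b]\subset I$ and $E=\cd(S_a)-\cd(S_b)$, then
\[d([S_a],[S_b])\le\int_a^bv(t)\,dt\le C(E+E^{1-\theta}).\]
\end{prop}

\begin{proof}
The first inequality is clear. For the second, suppose first that $[a,b]$ is slow, and set $G(y)=\operatorname{sign}(y)|y|^{1-\theta}$. Wherever $\cd(S_t)\neq c$, \eqref{slowineq} gives
\[
-\partial_tG(\cd(S_t)-c)=(1-\theta)|\cd(S_t)-c|^{-\theta}e(t)\ge C^{-1}(1-\theta)v(t).
\]
The set where $\cd(S_t)=c$ is an interval, possibly empty, and $v=0$ in its interior. Since $|G(y)-G(y')|\le2|y-y'|^{1-\theta}$, we obtain $\int v\le CE^{1-\theta}$.

Because $e$ is uniformly Lipschitz, there is an $E_0\in(0,1]$ such that every interval of length at least $1$ and energy at most $E_0$ is slow. If instead $b-a\le1$ and $E\le E_0$, then $v^2\le Ce$ gives $\int v\le CE^{1/2}\le CE^{1-\theta}$. This proves the proposition when $E\le E_0$. If $E>E_0$, divide $[a,b]$ into at most $2E/E_0$ intervals, each of energy at most $E_0$.
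\end{proof}

Consider a c-limit of members of $\cm$ over a half-infinite cylinder. It satisfies Proposition~\ref{length}, and the conclusions of Lemma~\ref{slow} wherever $e<\eps$. If its energy is finite then it has finite length, so its slices converge in $\ti\ck$. Moreover $e(t)\to0$, since $e$ is integrable and Lipschitz. The limit is therefore a critical point.

\section{Global compactness}\label{sec:global}

\subsection{The homological constraint}

Let $\cm$ be admissible and $S\in\cm$. If $a<b$ are the endpoints of $I_j$, define the \emph{drift}
\[\xi_j(S)=\varpi(S_b)-\varpi(S_a)\in H_2(Y_j).\]
This is gauge invariant. Also set
\[\kappa(\vec\al)=\sum_{j>r}\iota_j\varpi(\al_j)\in H_2(\xs).\]
By Stokes' theorem $\kappa$ is unchanged by gauge transformations defined over $\xs$. Hence $\kappa(\vec\al_n)$ is bounded whenever $\vec\al_n$ is. Fix norms on all homology groups.

\begin{lemma}\label{drift}
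There is a constant $C$ such that every $S\in\cm$, with limits $\vec\al$, satisfies
\begin{enumerate}
\item[\rm(i)] $|E_j(S)-\la\ti\eta_j,\xi_j(S)\ra|\le C$,
\item[\rm(ii)] $|\xi_j(S)|\le C(1+E_j(S))$,
\item[\rm(iii)] $\big|\sum_j\iota_j\xi_j(S)-\kappa(\vec\al)\big|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{cdpi}. Part (ii) follows from Proposition~\ref{length}, since $\varpi$ is Lipschitz.

For (iii), any class in $H^2(\xs)$ has a representative $\zeta$ which on each cylinder is the pull-back of a harmonic form on $Y_j$. Write $A=A_o+ia$. In $\partial Z$ the initial slices of the cylinders occur with the orientation of $Y_j$, and the final slices of the necks with the opposite one. Therefore
\[
\int_Zda\wedge\zeta=\int_{\partial Z}a\wedge\zeta
=\Big\la[\zeta],\,\kappa(\vec\al)-\sum_j\iota_j\xi_j(S)\Big\ra.
\]
The left hand side is bounded by Theorem~\ref{thm:local}. Let $[\zeta]$ run through a basis.
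\end{proof}

\begin{prop}\label{energy}
There is a constant $C$ such that $E_j(S)\le C(1+|\kappa(\vec\al)|)$ for all $j\notin W$ and all $S\in\cm$, where $\vec\al$ denotes the limits of $S$.
\end{prop}

\begin{proof}
By Lemma~\ref{drift}\,(i) it suffices to bound $N(S)=\sum_{j\notin W}|\xi_j(S)|$ in this way. Suppose, to the contrary, that $N(S_n)/(1+|\kappa(\vec\al_n)|)\to\infty$. After passing to a subsequence, $\xi_j(S_n)/N(S_n)$ converges to some $\zeta_j$ for each $j\notin W$, and these limits are not all zero.

Parts (i) and (ii) of Lemma~\ref{drift} give $|\zeta_j|\le C\la\ti\eta_j,\zeta_j\ra$. So each $\zeta_j$ either vanishes or pairs positively with $\ti\eta_j$. By part (iii), $\sum_{j\notin W}\iota_j\zeta_j$ lies in the closed subspace $\sum_{j\in W}\operatorname{im}\iota_j$. We can therefore choose $\zeta_j$ for $j\in W$ so that $\sum_{j=1}^m\iota_j\zeta_j=0$.

Add to $(\zeta_j)$ a large multiple of a positive relation with support $W$. The result is a positive relation whose support is not contained in $W$, which contradicts the definition of $W$.
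\end{proof}

\subsection{Chain-convergence}

The next definition combines \cite[Definitions~7.1 and 7.2]{F1}.

\begin{defn}\label{chain}
Let $T_j(n)\to\infty$ for each $j\le r$. A sequence $[S_n]\in M(\xtn;\vec\al_n)$ \emph{chain-converges} if, after replacing $S_n$ by $u_n(S_n)$ for suitable $u_n\colon\xtn\to\U$, it c-converges over $X$ to a monopole $S$, and for each $j$ there are $k\ge0$ and times $t_{n,0}<\dots<t_{n,k+1}$ with the following properties.
\begin{enumerate}
\item[(a)] $t_{n,0}$ and $t_{n,k+1}$ are the endpoints of $I_j$ (so $t_{n,k+1}=\infty$ on an end), and $t_{n,i+1}-t_{n,i}\to\infty$.
\item[(b)] For $1\le i\le k$ the translates of $S_n$ by $t_{n,i}$ c-converge, after gauge transformations, to a non-constant monopole $v_i$ over $\R\times Y_j$.
\item[(c)] Consecutive asymptotic limits agree in $\ti\cb_j$ along the chain $S,v_1,\dots,v_k,S$ for a neck, and along $S,v_1,\dots,v_k$ for an end.
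\item[(d)] For $0\le i\le k$,
\[\lim_{\tau\to\infty}\limsup_{n\to\infty}
\big[\cd(S_n(t_{n,i}+\tau))-\cd(S_n(t_{n,i+1}-\tau))\big]=0.\]
\end{enumerate}
For an end, we write $\gamma_j$ for the last asymptotic limit in (c).
\end{defn}

By (d), the energies of a chain-convergent sequence are bounded. The next proposition is a converse.

\begin{prop}\label{extract}
Let $[S_n]\in M(\xtn;\vec\al_n)$ be an admissible sequence, where $T_j(n)\to\infty$ for each $j\le r$. If $E_j(S_n)$ is bounded for every $j$, then a subsequence chain-converges, with $u_n(\vec\al_n)\to\vec\gamma$.
\end{prop}

\begin{proof}
We pass to subsequences without further comment.

\emph{Step 1: the core.} By local compactness there are gauge transformations $w_n$, defined on larger and larger neighbourhoods of $Z$, such that $w_n(S_n)$ c-converges over $X$. For a given neck let $w_n^\pm\in H^1(Y_j;\Z)$ be the classes of $w_n$ on its two boundary slices. On both slices $\varpi(w_n(S_n))$ converges, and $\xi_j(S_n)$ is bounded by Lemma~\ref{drift}\,(ii). Hence $w_n^+-w_n^-$ is bounded, and we may assume it is independent of $n$, for every neck.

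Choose $w\colon X\to\U$ homotopic to $w_1$ over $Z$. Then $w^{-1}w_n$ has the same class on the two sides of each neck. After shrinking its domain slightly, it therefore extends to a map $u_n\colon\xtn\to\U$. Replace $S_n$ by $u_n(S_n)$. Now $S_n$ c-converges over $X$ to a solution $S$ of finite energy. This is a monopole, by the last paragraph of Section~\ref{sec:length}. By Proposition~\ref{length}, $\varpi(S_n(t))$ is bounded uniformly in $n$ and $t$ on every cylinder.

\emph{Step 2: the gradient lines.} Fix $j$, let $e_n(t)=-\partial_t\cd(S_n(t))$, and let $\eps$ be as in Lemma~\ref{slow}. The functions $e_n$ are non-negative and uniformly Lipschitz, and have bounded integrals. So the sets $D_n=\{t\in I_j:e_n(t)\ge\eps\}$ can be covered by a bounded number of unit intervals.

Group together those intervals which stay a bounded distance from each other or from an endpoint of $I_j$. This yields a constant $R$ and times $t_{n,i}$ satisfying (a), such that $t_{n,i}\in D_n$ for $1\le i\le k$, and every point of $D_n$ is within distance $R$ of one of the finite $t_{n,i}$.

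Local compactness gives limits $v_i$ as in (b). They have finite energy, so they are monopoles, and they are non-constant because $e(0)\ge\eps$. Since $\varpi(S_n(t_{n,i}))$ is bounded, the gauge transformations in (b) lie in finitely many homotopy classes. As in Step~1 we may take them to be null-homotopic.

\emph{Step 3: the gaps.} For $\tau>R$ the interval from $t_{n,i}+\tau$ to $t_{n,i+1}-\tau$ is slow. By \eqref{slowineq} its energy is at most
\[C\big(e_n(t_{n,i}+\tau)^{1/(2\theta)}+e_n(t_{n,i+1}-\tau)^{1/(2\theta)}\big),\]
where the second term is zero if $t_{n,i+1}=\infty$. As $n\to\infty$ these values of $e_n$ converge to the corresponding values for the two adjacent limit monopoles. The latter tend to $0$ as $\tau\to\infty$. This proves (d).

By Proposition~\ref{length}, the distance in $\ti\cb_j$ between the endpoints of the gap tends to $0$ in the same double limit. This proves (c). Applied to the last gap on an end, it shows that the limit of $S_n$ along that end converges to $\gamma_j$.
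\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:B}}

Let $\cm$ be the set of terms of the given sequence. In Theorem~\ref{thm:main} the classes $\kappa(\vec\al_n)$ are bounded, so (i) follows from Proposition~\ref{energy}. If $W=\emptyset$ then all the energies are bounded, and (ii) follows from Proposition~\ref{extract}. For the last assertion of (ii), note that non-degenerate critical points are isolated in $\ti\cb_j$.

Now assume (B). Lemma~\ref{drift}\,(i), (iii) and \eqref{cdpi} give
\begin{align*}
\sum_{j=1}^m\lambda_jE_j(\omega_n)
&=\Big\la z,\sum_j\iota_j\xi_j(\omega_n)\Big\ra+O(1)\\
&=\la z,\kappa(\vec\al_n)\ra+O(1)
=-\sum_{j>r}\lambda_j\cd(\al_{n,j})+O(1).
\end{align*}
The right hand side is bounded above, and each term on the left is non-negative. So Proposition~\ref{extract} applies again.\qed

\section{Failure of compactness}\label{sec:converse}

We will construct reducible monopoles whose drift is a prescribed positive relation. A reducible gradient line moves in the direction of $*\ti\eta_j$, so we first have to prescribe the Hodge star on cohomology.

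\subsection{Choice of metric}

\begin{lemma}\label{hodge}
Let $Y$ be a closed, connected, oriented $3$--manifold, and let $x\in H^1(Y)$ and $y\in H^2(Y)$ satisfy $\int_Yx\cup y>0$. Then $Y$ has a metric for which the harmonic representative $\chi$ of $x$ satisfies $[*\chi]=y$.
\end{lemma}

\begin{proof}
Identify $H^2(Y)=H_1(Y)=H^1(Y)^*$. A metric defines an inner product $G$ on $H^1(Y)$, namely the $L^2$ product of harmonic representatives. We must achieve $G(\cdot,x)=y$.

The point $y$ lies in the open half-space of $H_1(Y)$ where $x>0$, and rational classes are dense there. Hence there are disjoint embedded oriented circles $\ell_1,\dots,\ell_b$, forming a basis of $H_1(Y)$, such that
\[x(\ell_k)>0,\qquad y=\sum_kc_k^0\,x(\ell_k)[\ell_k],\qquad c^0_k>0.\]
Choose disjoint tubular neighbourhoods $N_k=(\R/\Z)\times D^2$ with oriented coordinates $(s,w)$. Let $\psi(w)\ge0$ be a smooth function of integral $1$ supported in the interior of $D^2$.

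In dimension $3$ a metric $g$ is equivalent to the positive definite quadratic form $q(\phi)=|\phi|_g^2\operatorname{vol}_g$ on $T^*Y$ with values in $3$--forms. Indeed, in coordinates $q=\sqrt{\det g}\,g^{-1}$ and $g=(\det q)\,q^{-1}$. Fix one such form $q_0$. For $\eps>0$ and $c\in(0,\infty)^b$ consider the metric given by
\[q(\phi)=\eps q_0(\phi)+\sum_kc_k\,\psi(w)\,\phi(\partial_s)^2\,ds\wedge dw_1\wedge dw_2,\]
where the $k$th term is supported in $N_k$. The associated inner product $G_{c,\eps}$ is continuous in $c$, and $G_{c,\eps}(v,v)$ is the minimum of $\int q(\phi)$ over closed forms $\phi$ representing $v$. We claim that
\[
\sum_kc_kv(\ell_k)^2\le G_{c,\eps}(v,v)\le\sum_kc_kv(\ell_k)^2+C\eps|v|^2,
\]
with $C$ independent of $c$ and $\eps$. The lower bound is the Cauchy--Schwarz inequality on the circles $w=\text{const}$. For the upper bound, use representatives which depend linearly on $v$ and equal $v(\ell_k)\,ds$ on $N_k$.

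Polarization now gives
\[G_{c,\eps}(\cdot,x)=\sum_k\big(c_k+R_k(c,\eps)\big)x(\ell_k)[\ell_k],\]
where $R=(R_k)$ is continuous in $c$ and $|R|\le C'\eps$. For small $\eps$ the map $c\mapsto c^0-R(c,\eps)$ takes a closed ball about $c^0$ in $(0,\infty)^b$ into itself. By Brouwer's theorem it has a fixed point, and this gives the required metric.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Choose a positive relation $(\xi_j)$ with support $W$. Since $\ti\eta_j=0$ on the ends, $W$ consists of necks. For any metric on $Y_j$ let $\chi_j$ be the harmonic $1$--form with $[*\chi_j]=\ti\eta_j$. For $j\in W$, use Lemma~\ref{hodge} to choose the metric so that $\chi_j$ is Poincar\'e dual to $\xi_j$. Choose the other metrics arbitrarily, and extend over $X$ with product collars.

Let $\eta_j$ be any closed form in the prescribed class. If $\ti\eta_j\ne0$ or $b_1(Y_j)=0$, then by \cite[Proposition~8.1]{F1} a generic choice makes all critical points non-degenerate. Since $\eta_j+*\chi_j$ represents $\pi c_1(\mathcal L_{Y_j})$, there is a spin connection $B_j$ with
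\[i\hat F_{B_j}=\eta_j+*\chi_j.\]
For $j>r$ we have $\chi_j=0$, so $\al_j=[B_j,0]$ is a critical point.

Choose a spin connection $A$ over $\xs$ equal to $B_j+it\chi_j$ on each cylinder and its collars. Choose a real anti-self-dual $2$--form $\nu$ on $\xs$ equal to $dt\wedge\chi_j-*\chi_j$ there. Set $\mu=\nu+i\hat F_A$. Then $\mu=\eta_j$ on the cylinders and collars, so $\mu$ defines a perturbation form on $X$ and on every $\xt$. In the same way $\nu$ extends to an anti-self-dual form on every $\xt$. Over $\xs$ we have $\hat F_A+i\mu=i\nu$.

For $s\ge0$ choose a smooth function $\varphi_s$ on $[-1-s,1+s]$ which equals $t+s$ near the left endpoint and $t-s$ near the right endpoint. Define a connection $A'_s$ over $X^{(T(s))}$ to be $B_j+i\varphi_s(t)\chi_j$ on the stretched necks and $A$ elsewhere. A stretched neck with $j\notin W$ has $\chi_j=0$. Hence
\[
\hat F_{A'_s}+i\mu=i(\nu-\Omega_s),\qquad
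\Omega_s=\sum_{j\in W}(1-\varphi_s')\,dt\wedge\chi_j,
\]
where the $j$th term is supported in the $j$th neck. The form $\Omega_s$ is closed and compactly supported, and $\int(1-\varphi'_s)\,dt=2s$. So for every closed $2$--form $\zeta$,
\[\int\Omega_s\wedge\zeta=2s\Big\la[\zeta],\sum_j\iota_j\xi_j\Big\ra=0.\]
By Poincar\'e duality $\Omega_s=db_s$ for some compactly supported $1$--form $b_s$.

The connection $A_s=A'_s+ib_s$ satisfies $\hat F_{A_s}+i\mu=i\nu$ and equals $B_j$ far out on the ends. Therefore $\omega_s=[A_s,0]$ lies in $M(X^{(T(s))};\vec\al)$. On the $j$th neck it is a gradient line with $\|\nabla\cd\|_2^2=\|\chi_j\|_2^2$ at all times. For $j\in W$ this number is $\la\ti\eta_j,\xi_j\ra>0$, and so
\[E_j(\omega_s)=2\la\ti\eta_j,\xi_j\ra\,T_j(s).\]
This proves the theorem.\qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:iff}.}
Condition (D) passes to every subfamily of the $Y_j$, and when all $\prt_j=0$ every set of monopoles is admissible by Theorem~\ref{thm:local}. So (i) implies (ii) by Theorem~\ref{thm:main}. If (D) fails, Theorem~\ref{thm:converse} gives a sequence whose energy tends to infinity on a stretched neck. Such a sequence has no chain-convergent subsequence.\qed

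\end{document}
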